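\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uF}{\underline{\F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mw}{\cM^{\diamondsuit}}
\newcommand{\Mh}{\cM^{\diamondsuit,1/2}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\simto}{\xrightarrow{\sim}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\rat}{rat}
\DeclareMathOperator{\For}{For}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rmod}{mod}
\DeclareMathOperator{\gmod}{gmod}

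\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title[Koszul duality for mixed Hodge modules]{A short proof of the
Achar--Kitchen theorems on Koszul duality for mixed Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Kitchen proved that, on a variety with an affine even
stratification, the winnowed category of mixed Hodge modules is Koszul and is
a grading on the category of perverse sheaves. We prove both theorems at once,
by showing that the two categories are the graded and the ungraded modules
over one finite-dimensional algebra. The proof uses no dg algebras,
realization functors or $t$-structures on homotopy categories. It also shows,
for every coefficient field $\F\subset\R$, that the degrading functor recovers
the underlying perverse sheaf of a mixed Hodge module.
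\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Fix a field $\F\subset\R$ of coefficients. All functors are $\F$-linear. Let
$X$ be a complex variety, not necessarily smooth, with a finite algebraic
stratification by affine spaces $j_s\colon X_s\cong\C^{d_s}\hookrightarrow X$,
$s\in S$. Let $\uF_s$ be the constant Hodge module on $X_s$, of weight $d_s$,
and let $L_s$ be its intermediate extension. We assume that the stratification
is \emph{affine even} \cite[Definition~3.1]{AK}:
\begin{equation}\label{even}
H^p(j_u^*L_s)\text{ is a direct sum of copies of }\uF_u(a),
\text{ where }d_u-2a=d_s+p,
\end{equation}
and is zero if there is no such integer $a$.

Let $\cM\subset\MHM(X)$ be the Serre subcategory generated by the $L_s(n)$.
Let $\cP$ be the category of perverse sheaves constructible for the
stratification, and $\rat\colon\cM\to\cP$ the underlying perverse sheaf
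functor. The category $\cP$ has finite length, with simple objects
$\IC_s=\rat L_s$. We write $\Hom^i(M,N)=\Hom(M,N[i])$, computed in
$\Db\MHM(X)$ or in the derived category of sheaves.

The \emph{winnowing} $\Mw$ \cite[Definition~2.2]{AK} is the category of
bounded complexes
\[
\cdots\to M_n[-n]\to M_{n-1}[-n+1]\to\cdots
\]
of objects of $\Db\MHM(X)$, up to homotopy, where $M_n\in\cM$ is pure of
weight $n$ and $M_n[-n]$ is placed in degree $-n$. There are no nonzero
homotopies, because $\Hom^{-1}$ vanishes on $\cM$. So an object of $\Mw$ is
just a finite sequence
\begin{equation}\label{seq}
(M_n,\delta_n),\qquad \delta_n\in\Hom^1(M_n,M_{n-1}),\qquad
\delta_{n-1}\delta_n=0,
\end{equation}
and a morphism is a family of maps $M_n\to M'_n$ commuting with the
$\delta$'s. We regard a pure object of $\cM$ as a sequence with one term, of
the same weight. The Tate twist acts termwise. The winnowing functor
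$\beta\colon\cM\to\Mw$ sends $M$ to $(\gr^W_nM,\delta_n)$, where $\delta_n$
is the class of the extension $W_nM/W_{n-2}M$. (Sign conventions for the
$\delta_n$ do not affect $\beta$ up to isomorphism.) Finally,
$\Mh=\Mw\oplus\Mw$ contains $\Mw$ as its first summand and carries the half
twist $(F_1,F_2)(\half)=(F_2(1),F_1)$.

\begin{thm}[{Achar--Kitchen \cite[Theorems~5.7 and~6.6]{AK}}]\label{A}
\leavevmode
\begin{enumerate}
\item[(a)] $\Mw$ is a Koszul category: it is abelian of finite length, its
simple objects are the $L_s(n)$, and for simple objects $L,L'$ of weights
$w,w'$ we have $\Ext^i(L,L')=0$ unless $w'=w-i$.
\item[(b)] There are an exact functor $\zeta\colon\Mh\to\cP$ with
$\zeta L_s\cong\IC_s$, and an isomorphism
$\varepsilon\colon\zeta\circ(\half)\simto\zeta$, which induce isomorphisms
\[
\bigoplus_{n\in\Z}\Ext^i(F,G(\tfrac n2))\simto\Ext^i_{\cP}(\zeta F,\zeta G)
\qquad\text{for all }F,G,i.
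\]
\item[(c)] The pair $(\zeta,\varepsilon)$ is unique: any other such pair is
isomorphic to $(\Theta\zeta,\Theta\varepsilon)$ for an autoequivalence
$\Theta$ of $\cP$ with $\Theta\,\IC_s\cong\IC_s$.
\end{enumerate}
\end{thm}

Part (c) spells out the phrase ``unique up to isomorphism, but not canonical''
of \cite{AK}. The final remark of this paper shows that $\Theta$ cannot be
dropped.

\subsection{Previous work}
Beilinson, Ginzburg and Soergel \cite[\S\S4.4--4.5]{BGS} proved an $\ell$-adic
analogue, and a Hodge version for full flag varieties.

The proof of (a) in \cite{AK} uses the $t$-structure on the homotopy category
of an Orlov category \cite{AR1}. It shows that a realization functor is an
equivalence, by means of an auxiliary universal $\delta$-functor, generation
of diagonal Ext groups in degree one, and a quasi-hereditary structure on
$\Mw$. The proof of (b) then composes a forgetful functor with four derived
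equivalences involving dg and bigraded dg algebras. Both proofs use the Hodge
lifts of projective resolutions constructed by Schn\"urer \cite{Sch} for his
formality theorem over $\R$.

Later approaches to graded perverse sheaves first construct a new sheaf
theory: complexes of parity sheaves \cite{AR2,AR3}, stratified mixed Tate
motives \cite{SW}, reduced motives \cite{ES}, or graded sheaves \cite{HL}. For
example, \cite{SW} recovers part of \cite{AK} in this way. These theories also
provide graded sheaf functors, which we do not construct.

\subsection{What is new}
For a finite-dimensional graded algebra $A$, let $\rmod A$ and $\gmod A$ be
the categories of finite-dimensional ungraded and graded right modules. Let
$\For$ forget the grading, and put $V\sh1_n=V_{n-1}$. If $A_{<0}=0$ and
$A_0=\F^S$, let $e_s$ be the primitive idempotents of $A_0$, and $k_s$ the
corresponding simple modules, placed in degree $0$. We prove the following
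statement directly. Theorem~\ref{A} follows from it formally.

\begin{thm}\label{B}
There are a finite-dimensional Koszul algebra $A$ with $A_0=\F^S$ and
equivalences
\[
\Gamma\colon\cP\simto\rmod A,\qquad \Psi\colon\Mh\simto\gmod A
\]
such that $\Gamma\,\IC_s\cong k_s$, $\Psi L_s\cong k_s\sh{-d_s}$,
$\Psi\circ(\half)\cong\sh1\circ\Psi$, and
$\For\circ\Psi\circ\beta\cong\Gamma\circ\rat$.
\end{thm}

The simplification comes from reversing the order of the argument in
\cite{AK}. We first grade the algebra $A$ that governs $\cP$. Purity shows at
once that $A$ is Koszul, and hence quadratic. A graded module over a quadratic
algebra is a sequence of the form \eqref{seq}. So we never do homological
algebra in $\Mw$, and need not even know beforehand that it is abelian.

We also obtain $\zeta\circ\beta\cong\rat$ for every $\F\subset\R$. This
answers the question in \cite[\S7.1]{AK}, which is settled there for $\F=\R$,
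and on a subcategory of $\cM$ for full flag varieties. (It could also be
answered by using the splitting of \cite{CH} in \cite[\S7.2]{AK}.)

The individual lemmas have precedents. Grading the endomorphisms of a lifted
projective generator is the strategy of \cite[\S4.4]{BGS}; see also
\cite{We}. Lemma~\ref{pure} is the usual purity argument, as in
\cite[Lemma~4.1]{AK}. Lemma~\ref{proj} is a short form of the universal
extension construction of \cite[\S3.2]{BGS} and \cite{Sch}. The existence of
the splitting in Lemma~\ref{split} is known \cite[Lemma~4.4]{CH}. Our formula
for it uses the observation, found in Cornulier's work on Carnot algebras
\cite{Co}, that a grading derivation is a solution of a linear system.
Lemma~\ref{quad} is a form of the description of modules by linear complexes
\cite{MS}, which Vybornov \cite{Vy} applied to perverse sheaves already known
to be Koszul. We prove all four lemmas in full.

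\section{What we assume}\label{inputs}

We use no result of \cite{AK}, \cite{AR1} or \cite{Sch}, and none of the
geometric results of \cite{BGS}.

\subsection*{Hodge theory}
We use Saito's formalism \cite{Sa1}: the six operations and Verdier duality,
compatible with the exact faithful functor $\rat$; the weight filtration; and
the semisimplicity of pure objects. Since $j_s$ is an affine immersion,
$\Delta_s=j_{s!}\uF_s$ and $\nabla_s=j_{s*}\uF_s$ lie in $\MHM(X)$
\cite[Corollaire~4.1.3]{BBD}. The image of $\Delta_s\to\nabla_s$ is $L_s$.

For $M,N\in\Db\MHM(X)$, the space
$\uHom^i(M,N)=H^i(X,\mathcal{H}om(M,N))$ is a mixed Hodge structure on
$\Hom^i(\rat M,\rat N)$. We omit $i$ when it is $0$. It is cohomological in
both variables, and
$\uHom^i(V\otimes M,V'\otimes N)=V^*\otimes V'\otimes\uHom^i(M,N)$ for
$V,V'\in\MHM(\mathrm{pt})$. There is an exact sequence
\cite[Theorem~2.10]{Sa2}
\begin{equation}\label{ses}
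0\to\Ext^1\bigl(\F(0),\uHom^{i-1}(M,N)\bigr)\to\Hom^i(M,N)
\xrightarrow{\rat}\Hom\bigl(\F(0),\uHom^i(M,N)\bigr)\to0 .
\end{equation}
In particular, Hodge classes lift to morphisms. Lifting the identity of
$\uHom(M,N)$ gives an evaluation morphism $\uHom(M,N)\otimes M\to N$.
Composing two evaluations shows that composition
$\uHom(M,N)\otimes\uHom(K,M)\to\uHom(K,N)$ is a morphism of mixed Hodge
structures.

Call a mixed Hodge structure \emph{Tate} if all its composition factors have
the form $\F(n)$. If $V$ is Tate and $M\in\cM$, then $V\otimes M\in\cM$.

\subsection*{Algebra}
We use Morita's theorem: if $P$ is a projective generator of an $\F$-linear
abelian category of finite length with finite-dimensional Hom spaces, then
$\Hom(P,-)$ is an equivalence onto $\rmod\End(P)$.

Write $\ext$ for Ext in $\gmod A$. A graded projective resolution gives
\begin{equation}\label{ext}
\Ext^i_A(V,V')=\bigoplus_{n\in\Z}\ext^i(V,V'\sh n),
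\end{equation}
where the $n$th summand is the part of degree $-n$. A nonnegatively graded
algebra $A$ with $A_0=\F^S$ is \emph{Koszul} if $\ext^i(k_s,k_t\sh n)=0$ for
$n\ne i$. A Koszul algebra is \emph{quadratic}: it is generated over $A_0$ by
$A_1$, with relations in $A_1\otimes_{A_0}A_1$ \cite[\S2.3]{BGS}. This is the
elementary fact that $\ext^1$ and $\ext^2$ record generators and relations.

\section{Four lemmas}

\begin{lem}[Purity]\label{pure}
The objects $\Delta_s$ and $\nabla_s$ lie in $\cM$. For $M,N\in\cM$, the
structure $\uHom^i(M,N)$ is Tate. If $M,N$ are pure of weights $m,n$, then it
is pure of weight $n-m+i$. If moreover $n=m-i$, then
$\rat\colon\Hom^i(M,N)\to\Hom^i(\rat M,\rat N)$ is bijective.
\end{lem}

\begin{proof}
By the open--closed triangles, truncation and \eqref{even}, $L_s$ is an
iterated extension of objects
\[
\Delta_u(a)[-p]\quad\text{with}\quad d_u-2a=d_s+p .
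\]
The cone of $\Delta_s\to L_s$ needs only those with $d_u<d_s$, so
$\Delta_s\in\cM$ by induction on $d_s$. Verdier duality sends $L_t$ to
$L_t(d_t)$ and $\Delta_v$ to $\nabla_v(d_v)$. Hence $\nabla_s\in\cM$, and
$L_t$ is an iterated extension of objects
\[
\nabla_v(b)[-q]\quad\text{with}\quad d_v-2b=d_t+q .
\]
By adjunction and the contractibility of the strata,
$\uHom^\bullet(\Delta_u,\nabla_v)$ is zero for $u\ne v$, and is $\F(0)$ in
degree $0$ for $u=v$. So $\uHom^i$ between the two displayed objects vanishes
unless $u=v$ and $i=q-p$. In that case it is $\F(b-a)$, of weight
$d_t-d_s+i$. The long exact sequences now give the claims about
$\uHom^i(M,N)$.

If $n=m-i$, then $\uHom^i(M,N)$ is a sum of copies of $\F(0)$, while
$\uHom^{i-1}(M,N)$ is Tate of weight $-1$ and hence zero. Apply \eqref{ses}.
\end{proof}

\begin{lem}[Projectives]\label{proj}
For each $s$ there is a surjection $P_s\to L_s$ in $\cM$ which spans the
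vector space $\bigoplus_{t,i}\uHom^i(P_s,L_t)$.
\end{lem}

\begin{proof}
We use induction on the number of strata. Let $X_u$ be an open stratum, with
complement $Z$. By adjunction we may take $P_u=\Delta_u$. For $s\ne u$, let
$Q\to L_s$ be the solution on $Z$, extended by zero.

If $N\in\cM$ is supported on $Z$, then $\uHom^i(Q,N)=0$ for $i\ne0$. Apply
this to $N=\nabla_u/L_u$. Since $\uHom^\bullet(Q,\nabla_u)=0$, we get
$\uHom^i(Q,L_u)=0$ for $i\ne1$. Applying it to $N=\ker(\Delta_u\to L_u)$, we
get an isomorphism
\begin{equation}\label{V}
V:=\uHom^1(Q,\Delta_u)\simto\uHom^1(Q,L_u).
\end{equation}
By \eqref{ses}, the Hodge class
$\mathrm{id}_V\in V^*\otimes V=\uHom^1(Q,V^*\otimes\Delta_u)$ lifts to an
extension
\[
0\to V^*\otimes\Delta_u\to P_s\to Q\to0,
\]
and $P_s\in\cM$ because $V$ is Tate.

Apply $\uHom^\bullet(-,L_t)$ to this extension. For $t\ne u$ we get
$\uHom^\bullet(P_s,L_t)=\uHom^\bullet(Q,L_t)$. For $t=u$, the outer terms
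contribute only $\uHom(V^*\otimes\Delta_u,L_u)=V$ and $\uHom^1(Q,L_u)$. The
connecting map between these is \eqref{V}, so $\uHom^\bullet(P_s,L_u)=0$.
\end{proof}

\begin{lem}[Splitting]\label{split}
The underlying $\F$-vector spaces of Tate structures admit gradings
$V=\bigoplus V_n$, compatible with morphisms and tensor products, such that
$W_wV=\bigoplus_{n\ge-w}V_n$.
\end{lem}

\begin{proof}
Since each $\gr^W_{2p}V$ has type $(p,p)$, the map
$F^p\cap W_{2p}V_\C\to\gr^W_{2p}V_\C$ is bijective. Hence
$V_\C=\bigoplus_pF^p\cap W_{2p}V_\C$. Let $Y_V\in\End_\F(V)\otimes_\F\C$ act
on the $p$th summand by $-2p$. For morphisms $f\colon V\to V'$ we have
\[
fY_V=Y_{V'}f,\qquad Y_{V\otimes V'}=Y_V\otimes1+1\otimes Y_{V'},\qquad
(Y_V+w)W_w\subset W_{w-1}.
\]
In $\F$-bases these are inhomogeneous linear equations in the matrix entries
of the $Y$'s, with coefficients in $\F$. Choose an $\F$-linear map
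$\lambda\colon\C\to\F$ with $\lambda(1)=1$. Then the operators
\[
D_V=(\mathrm{id}\otimes\lambda)(Y_V)\in\End_\F(V)
\]
satisfy the same equations. By the third, $D_V$ is killed by a product of
distinct factors $D_V+w$, and its eigenspaces $V_n=\ker(D_V-n)$ split $W$ as
stated. The first two give the compatibilities.
\end{proof}

From now on we regard Tate structures as graded vector spaces. Weight $w$
corresponds to degree $-w$, and the twist $(1)$ to the shift $\sh2$.

\begin{lem}[Modules as sequences]\label{quad}
Let $A$ be a finite-dimensional quadratic algebra with $A_0=\F^S$. Then
$\gmod A$ is equivalent to the category of finite sequences $(V_n,\eta_n)$,
where $V_n\in\gmod A$ is concentrated in degree $n$,
$\eta_n\in\ext^1(V_n,V_{n+1})$, and $\eta_{n+1}\eta_n=0$. The equivalence
sends $V$ to its graded pieces and the classes of the extensions
$V_{\ge n}/V_{\ge n+2}$.
\end{lem}

\begin{proof}
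A graded extension of $V_n$ by $V_{n+1}$ splits uniquely over $A_0$. So a
class $\eta_n$ is the same as an $A_0$-linear action map
$a_n\colon V_n\otimes_{A_0}A_1\to V_{n+1}$, naturally in $V_n$ and $V_{n+1}$.
Since $A_0$ and $A_1$ generate $A$, the functor is fully faithful.

Since the relations are quadratic, a family $(a_n)$ defines a module if and
only if each pair $a_n,a_{n+1}$ defines a module
$V_n\oplus V_{n+1}\oplus V_{n+2}$. Let $U$ be the module
$V_{n+1}\oplus V_{n+2}$ defined by $a_{n+1}$. The condition says that some
extension of $V_n$ by $U$ pushes forward to $\eta_n$. By the exact sequence
\[
\ext^1(V_n,U)\to\ext^1(V_n,V_{n+1})\xrightarrow{\eta_{n+1}}\ext^2(V_n,V_{n+2}),
\]
this holds if and only if $\eta_{n+1}\eta_n=0$.
\end{proof}

\section{Proof of Theorem \ref{B}}

\subsection*{Step 1. The graded algebra}
Put $P=\bigoplus_s\rat P_s$. By Lemma~\ref{proj} and induction on length,
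$\Hom^i(P,G)=0$ for all $G\in\cP$ and $i>0$. Thus $\rat P_s$ is projective,
with simple head $\IC_s$, and $P$ is a projective generator. By dimension
shifting, the same vanishing shows that the canonical maps
$\Ext^i_\cP\to\Hom^i$ are bijective. Put
\[
A=\End(P),\qquad\Gamma=\Hom(P,-)\colon\cP\simto\rmod A .
\]
Using Lemma~\ref{split}, grade $A$, and $\Gamma(\rat M)$ for $M\in\cM$, by
\[
A=\bigoplus_{s,t}\uHom(P_s,P_t)\sh{d_t-d_s},\qquad
\Phi M=\bigoplus_s\uHom(P_s,M)\sh{-d_s}.
\]
Composition is a morphism of Tate structures, so $A$ is a graded algebra and
$\Phi\colon\cM\to\gmod A$ is an exact functor. By construction
\[
\For\circ\Phi=\Gamma\circ\rat,\qquad\Phi\circ(1)\cong\sh2\circ\Phi,
\]
and $\Phi L_s$ is one-dimensional, in degree $-d_s$. So $\Phi$ takes pure
objects of weight $n$ to modules concentrated in degree $-n$.

Since $\rat P_t$ has simple head, so does $P_t$. The top weight quotient of
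$P_t$ is semisimple, so it is $L_t$. All other composition factors of $P_t$
therefore have weight less than $d_t$. As $A=\bigoplus_t(\Phi P_t)\sh{d_t}$,
we conclude that $A_{<0}=0$, $A_0=\F^S$, and $\Phi L_s=k_s\sh{-d_s}$.

\subsection*{Step 2. The algebra is Koszul}
For $M\in\cM$, the evaluation $\bigoplus_s\uHom(P_s,M)\otimes P_s\to M$ is
surjective, as one sees after applying $\rat$. Iterating gives a resolution
$Q_\bullet\to M$ in $\cM$ with every $\rat Q_j$ projective. Then
$\Phi Q_\bullet$ is a graded projective resolution of $\Phi M$. For $N\in\cM$,
the map
\[
\uHom(Q_\bullet,N)\to\Hom_A(\Phi Q_\bullet,\Phi N)
\]
is bijective because $\Gamma$ is an equivalence, and it preserves the gradings
because composition does. Since $\uHom^{i}(Q_j,N)=0$ for $i\neq0$, the complex
on the left computes the mixed Hodge structures $\uHom^i(M,N)$. Hence
\begin{equation}\label{graded}
\uHom^i(M,N)\cong\Ext^i_A(\Phi M,\Phi N)\quad\text{as graded vector spaces.}
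\end{equation}
Take $M=L_s$ and $N=L_t$. By Lemma~\ref{pure} the left side lies in degree
$d_s-d_t-i$. The right side is $\Ext^i_A(k_s,k_t)\sh{d_s-d_t}$. So
$\Ext^i_A(k_s,k_t)$ lies in degree $-i$. By \eqref{ext}, $A$ is Koszul, and
hence quadratic.

\subsection*{Step 3. The winnowing}
Call a graded module $V$ \emph{even} if $V_ne_s=0$ whenever
$n\not\equiv d_s\pmod2$. Tate structures lie in even degrees, so $e_tAe_s$
lies in degrees congruent to $d_t-d_s$ modulo $2$. Sorting the spaces
$V_ne_s$ by the parity of $n-d_s$ therefore splits every graded module, and
\begin{equation}\label{parity}
\gmod A=\gmod^{\mathrm{ev}}A\ \oplus\ (\gmod^{\mathrm{ev}}A)\sh1 .
\end{equation}
Since $\Phi(L_s(a))\cong k_s\sh{2a-d_s}$, the even modules concentrated in
degree $-n$ are, up to isomorphism, exactly the $\Phi M$ with $M\in\cM$ pure
of weight $n$.

Let $M,N\in\cM$ be pure of weights $n$ and $n-i$. We have isomorphisms
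\begin{equation}\label{compare}
\Hom^i(M,N)\cong\Hom^i(\rat M,\rat N)\cong\Ext^i_A(\Phi M,\Phi N)
=\ext^i(\Phi M,\Phi N).
\end{equation}
The first is Lemma~\ref{pure}, and the second comes from Step~1. The equality
holds by \eqref{graded}, because $\uHom^i(M,N)$ has weight $0$. These
isomorphisms respect products. For $i=0,1$ their composite is given by
applying $\Phi$ to a morphism or to an extension.

By \eqref{compare} for $i=0,1,2$, the rule $V_{-n}=\Phi M_n$,
$\eta_{-n}=\Phi\delta_n$ is an equivalence from the sequences \eqref{seq} to
those sequences of Lemma~\ref{quad} whose terms are even. We obtain an
equivalence
\[
\Psi\colon\Mw\simto\gmod^{\mathrm{ev}}A,\qquad
\Psi L_s\cong k_s\sh{-d_s},\qquad\Psi\circ(1)\cong\sh2\circ\Psi .
\]
By \eqref{parity}, the formula $\Psi(F_1,F_2)=\Psi F_1\oplus(\Psi F_2)\sh1$
extends it to an equivalence $\Mh\simto\gmod A$, which takes $(\half)$ to
$\sh1$.

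Finally, for $M\in\cM$, exactness gives $\Phi(W_nM)=(\Phi M)_{\ge-n}$. So
applying $\Phi$ to the sequence $\beta M$ gives the sequence of the module
$\Phi M$. That is, $\Psi\circ\beta\cong\Phi$, and hence
$\For\circ\Psi\circ\beta\cong\Gamma\circ\rat$. \qed

\section{Proof of Theorem \ref{A}}

Identify $\Mh$ with $\gmod A$ by means of $\Psi$.

(a) The category $\Mw$ is a direct factor of $\gmod A$. Its simple objects are
the $L_s(a)=k_s\sh{-w}$, where $w=d_s-2a$ is the weight. Since $A$ is Koszul,
$\ext^i(k_s\sh{-w},k_t\sh{-w'})=0$ unless $w-w'=i$.

(b) Put $\zeta=\Gamma^{-1}\circ\For$, and let $\varepsilon$ come from the
equality $\For\circ\sh1=\For$. Then $\zeta$ is exact, $\zeta L_s\cong\IC_s$,
and the required isomorphism is \eqref{ext}. Theorem~\ref{B} also gives
$\zeta\circ\beta\cong\rat$.

(c) Let $(\zeta',\varepsilon')$ be another pair, and put $P'=\zeta'(A)$. The
case $i=0$ of (b) gives natural isomorphisms
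\begin{equation}\label{unique}
\For V=\bigoplus_n\Hom_{\gmod A}(A,V\sh n)\simto\Hom(P',\zeta'V).
\end{equation}
They respect composition. So they identify the algebra $\End(P')$ with $A$,
and they are $A$-linear. By their definition, they carry the equality
$\For\circ\sh1=\For$ to $\varepsilon'$. The case $i=1$ of (b) gives
$\Ext^1(P',\IC_s)=0$, and \eqref{unique} gives $\Hom(P',\IC_s)\cong k_s$. So
$P'$ is a projective generator, and $\Gamma'=\Hom(P',-)\colon\cP\to\rmod A$ is
an equivalence. Now \eqref{unique} says that
$\Gamma\zeta\cong\Gamma'\zeta'$, compatibly with $\varepsilon$ and
$\varepsilon'$. Take $\Theta=(\Gamma')^{-1}\Gamma$. \qed

\begin{rmk}
The autoequivalence in (c) is necessary. Let
$X=\mathbb{P}^1=X_0\sqcup X_1$, with $X_0$ a point. The projective module
$e_0A$ is indecomposable as an ungraded module, with head $k_0$ and socle
$k_0\sh2$. The pair $(\zeta,2\varepsilon)$ also satisfies (b). An automorphism
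of $\zeta$ carrying $\varepsilon$ to $2\varepsilon$ would act on this head and
socle by nonzero scalars that differ by a factor of $4$. This is impossible,
because an endomorphism of an indecomposable module cannot have two distinct
eigenvalues in $\F$.
\end{rmk}

\end{document}
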